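# Exact results for Metropolis damage during domain growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that damage spreading in ordering Ising ferromagnets at zero temperature is not universal. On a straight or curvature-driven domain wall in two dimensions, one flipped spin produces mean damage $D\sim t^{5/4}$ under Metropolis dynamics, but $D=1$ under heat-bath dynamics. In a chain quenched from infinite temperature, Metropolis damage lies between two powers of time with exponents strictly between $0$ and $1/2$, while heat-bath damage stays constant. The damage difference remains bounded in both settings. A scaling argument, which is not a proof, combines the wall exponent with percolation geometry and predicts $D\sim t^{59/56}$ for the full two-dimensional Metropolis quench.

PACS numbers: 64.60.-i, 05.50.+q

A basic question about a system far from equilibrium is how much of its later state depends on a single detail of its preparation. Damage spreading [1] makes this question quantitative. Two copies $S$ and $S^D$ of an Ising model are prepared so that they differ only at one site $o$, and are then updated with the same random numbers. The usual observables are the mean Hamming distance

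$$D(t)=\frac12\sum_i\big\langle |S_i(t)-S_i^D(t)|\big\rangle \tag{1}$$

and the mean damage difference

$$\Gamma(t)=\frac12\sum_i\big\langle S_o(0)\,[S_i(t)-S^D_i(t)]\big\rangle , \tag{2}$$

which counts damage with its sign. We also use the probability $P(t)$ that the copies still differ at time $t$.

After a quench, domains of a non-conserved order parameter grow as $R\sim t^{1/2}$ for a wide class of microscopic dynamics [2]. Graham, Hernández-García and Grant [3] asked whether the exponent in $D\sim t^\phi$ is equally universal. They derived $\phi=d/4$ for the Ohta-Jasnow-Kawasaki model. Their simulations in $d=2$ gave $\phi\approx0.36$ for Ginzburg-Landau and heat-bath dynamics, but $\phi\approx1$ for Metropolis dynamics, for which $\Gamma\sim t^{0.4}$.

The slower law is related to a familiar exponent. For a disordered initial state, $\Gamma=\sum_i\langle S_o(0)S_i(t)\rangle$ is the response to an initial bias. It should scale as $R^{d-\lambda}$, where the autocorrelation exponent is $\lambda\approx5/4$ in $d=2$ [4]. The Metropolis law has no such interpretation. Damage transitions at equilibrium are known to depend on the algorithm [5], and later simulations found enhanced spreading along interfaces [6] and an exponent near one after a quench [7]. To our knowledge, no Metropolis growth law has been derived for an ordering system, and the loss of universality proposed in [3] has rested on numerical evidence.

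Here we prove it in two settings. We work on an infinite lattice at zero temperature. Each site carries a rate-one Poisson clock shared by both copies, which is random-site updating. When a clock rings, the Metropolis rule flips the spin unless this raises the energy. The heat-bath rule aligns the spin with its local field, breaking ties with a shared fair coin. We write $c,C$ for positive constants, and $a\asymp b$ when $cb\le a\le Cb$ for all $t\ge1$.

Our first result concerns a spin flipped on a random staircase domain wall of the square lattice. The wall may be straight, or curved and moving; the precise class is given in Eq. (5). We show that

$$\text{Metropolis: } D\asymp t^{5/4},\quad P=\Gamma=1;\qquad \text{heat bath: } D=\Gamma=1. \tag{3}$$

Our second result concerns the chain quenched from infinite temperature. Again $D=\Gamma=1$ for the heat bath, while for Metropolis dynamics there is an $\alpha>0$ such that

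$$c\,t^{\alpha}\le D(t)\le C\,t^{1/2-\alpha},\qquad D\asymp t^{1/2}P,\qquad |\Gamma|\le C. \tag{4}$$

We prove these in turn, and then discuss the two-dimensional quench.

To describe a wall, rotate the square lattice by $45^\circ$. The sites are $(x,k)$ with $x+k$ odd, and their neighbors are $(x\pm1,k\pm1)$. A staircase wall is a path $h(x)$, with $x+h(x)$ even and steps $\eta(x)=h(x+1)-h(x)=\pm1$. Spins are positive below it and negative above it. Initially $\eta(-1)=-1$ and $\eta(0)=1$, and the other steps are independent, with means $\mu(x)$ satisfying

$$|\mu(x)|\le\mu_*<1,\qquad \sum_x|\mu(x+1)-\mu(x)|\le V<\infty . \tag{5}$$

This includes straight walls in any direction other than a lattice axis, growing wedges, and arcs of arbitrary radius. The constants in (3) depend only on $\mu_*$ and $V$. The damaged wall $h'$ is obtained by raising $h(0)$ by two, which flips one spin.

No spin disagrees with more than two neighbors. Site $(x,k)$ disagrees with two exactly when $h(x-1)=h(x+1)=k$, and we then call column $x$ a corner. A Metropolis update at that site replaces $h(x)$ by $2k-h(x)$, exchanging two steps. The steps therefore perform a symmetric exclusion process [8]. A single heat-bath wall performs the same process at half the speed.

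Put $g=(h'-h)/2$, so that $D=\sum_x\langle|g|\rangle$ and $\Gamma=\sum_x\langle g\rangle$. The Metropolis drift of $h$ is its lattice Laplacian. Let $p_t$ be the corresponding heat kernel, with $p_t(0)\asymp t^{-1/2}$. Then

$$g(x,t)=p_t(x)+\sum_y\int_0^t p_{t-s}(x-y)\,dm(y,s), \tag{6}$$

where the $m(y,\cdot)$ are martingales with jumps of size at most two. They are orthogonal, since different columns use different clocks. Each has variance rate at most four, and at least one when $y$ is a corner of exactly one of the two walls.

Averaging (6) gives $\Gamma=1$, and the same holds for the heat bath. The heat bath also preserves the order of the two copies [9], so there $g\ge0$ and $D=1$. We now consider only Metropolis dynamics.

Let $r$ be the rightmost column with $g\ne0$, which we call the front. Then $h(r+1)=h'(r+1)=k$ for some $k$, while $h(r)$ and $h'(r)$ take the two values $k\pm1$. The common height in column $r+2$ equals one of these values, so exactly one wall has a corner at $r+1$. Call its flip $A$. This move sets $g(r+1)=g(r)$ and exchanges steps $r$ and $r+1$ in both walls, trivially in the wall without the corner.

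In column $r$ only the site $(r,k)$ can act. If both walls have a corner there, $g(r)$ merely changes sign. If only one does, then $g(r-1)\neq0$, and the flip lowers $r$ by one. Thus the damage never heals. The front advances at rate one and retreats at rate at most one, and the same holds at the left end. In particular, the probability that the damage has reached $x$ by time $t$ is at most $e^{-c|x|}$ for $|x|\ge2t$.

The stochastic integral in (6) has predictable variance at most $v=4\int_0^tp_{2s}(0)\,ds\le Ct^{1/2}$. By Bernstein's martingale inequality [10], its modulus exceeds $a$ with probability at most $2e^{-a^2/(2v+2a)}$. Hence $\langle|g|^j\rangle\le C_jt^{j/4}$ for every $j\ge1$. Using the Cauchy-Schwarz inequality for $|x|\ge 2t$, we obtain

$$D(t)\le Ct^{5/4},\qquad \sum_x\langle g^4\rangle\le Ct^2. \tag{7}$$

For the lower bound, let $N(t)$ count the columns that are corners of exactly one wall. We shall show that

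$$\langle N(t)\rangle\ge ct\qquad\text{for large }t. \tag{8}$$

Given this, Eq. (6) yields

$$\sum_x\langle g^2\rangle\ge\int_0^tp_{2(t-s)}(0)\,\langle N(s)\rangle\,ds\ge ct^{3/2}.$$

Hölder's inequality, $\sum\langle g^2\rangle\le D^{2/3}\big(\sum\langle g^4\rangle\big)^{1/3}$, then gives $D\ge ct^{5/4}$ and completes the proof of (3).

The first step toward (8) is to show that the front is not trapped on stretches without corners. We claim that there is a fixed integer $w$ such that, at all large times,

$$\Pr\big[\eta(r+1),\dots,\eta(r+w)\text{ are not all equal}\big]\ge\tfrac12 . \tag{9}$$

We use a descent through scales, of the kind developed for random walks in dynamic environments [11].

For symmetric exclusion started from a fixed configuration, the probability that all steps in a given set are positive is at most the product of their individual probabilities [12]. The same holds for negative steps. Exponential moments of sums of steps are therefore bounded by those of independent steps with the same means, so Hoeffding's bound applies. For $n=|x-y|$ and any $\ell>0$, the difference $h(x)-h(y)$ deviates from its mean by more than $n\ell^{-1/2}+\ell$ with probability at most

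$$2\exp\left[-\frac{(n\ell^{-1/2}+\ell)^2}{2n}\right]\le2e^{-2\sqrt\ell}. \tag{10}$$

Call the wall $(\ell,\delta)$-regular if $|h(x)-h(y)|\le\delta|x-y|+\ell$ for all $x,y$ within distance $\ell^5$ of the front. Suppose it is $(2\ell,\delta)$-regular at some time, with $\delta\le1$ and $\ell$ large. We claim that after a further time $\tau\in[\ell^4,17\ell^4]$ it is $(\ell,\delta+2\ell^{-1/2})$-regular, except with conditional probability at most $1/\ell$.

To see this, put $u(x)=\min_y[h(y)+\delta|x-y|]$, where $y$ ranges over the regular interval. The slope of $u$ is at most $\delta$ in modulus. On that interval $0\le h-u\le2\ell$, and outside it $|h-u|$ grows at most linearly. Within $2\ell^5$ of the old front, the mean wall $p_\tau*h$ thus has slope of modulus at most

$$\delta+2\ell\sum_x|p_\tau(x+1)-p_\tau(x)|+Ce^{-\ell}\le\delta+C/\ell .$$

The front moves by less than $\ell^5$, except with probability at most $e^{-\ell}$. Applying (10) to the at most $C\ell^{10}$ pairs $x,y$ proves the claim.

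Now let $\ell_j=2^j\ell_0$. Given $t\ge\ell_0^4$, take the largest $J$ with $\sum_{j=0}^J\ell_j^4\le t$. Divide $[0,t]$ into successive intervals of lengths $\ell_J^4,\dots,\ell_0^4$, adding the remainder, which is below $16\ell_J^4$, to the first. By (10) for independent steps, the initial wall is $(2\ell_J,\mu_*+\ell_J^{-1/2})$-regular except with probability at most $1/\ell_J$.

Apply the claim on each interval. For large $\ell_0$, the wall at time $t$ is $(\ell_0,(1+\mu_*)/2)$-regular with probability at least $1-3/\ell_0\ge1/2$. If $w$ is the smallest integer exceeding $2\ell_0/(1-\mu_*)$, such a wall cannot have $w$ equal steps next to the front. This proves (9).

The second step is to show that the pair of walls produces entropy at a positive rate. Temporarily switch off the clocks in columns $|x|\ge n$. The steps of both walls between $-n$ and $n$ then form a finite Markov chain, with states $\xi$ and distribution $f(\xi)$. Each site update is an involution of the pair, so the transition rates are symmetric. The entropy $H=-\sum f\ln f$ obeys

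$$\frac{dH}{dt}=\sum_{\{\xi,\zeta\}}[f(\xi)-f(\zeta)]\ln\frac{f(\xi)}{f(\zeta)}\ge4\mathcal E,\qquad \mathcal E=\sum_{\{\xi,\zeta\}}\Big[\sqrt{f(\xi)}-\sqrt{f(\zeta)}\Big]^2, \tag{11}$$

where the sums run over unordered pairs of states joined by one update.

Let $\Omega$ be the set of states with $r+w+1<n$, and let $G\subset\Omega$ be the event in (9). We construct two injections with disjoint images [13].

The first is $A^w$, defined on $\Omega$. It is injective because $A$ is undone by the only update that can act in the new front column. In its image, $g$ is constant on the $w+1$ columns ending at the front.

For $\xi\in G$, the state $A^w\xi$ has a corner of both walls strictly inside these $w+1$ columns. The two corners lie at different heights, so they use different clocks. Let $F$ flip the leftmost such corner of $h$. In $FA^w\xi$, the function $g$ is constant on the same columns apart from one interior exception. That exception identifies the flip. Hence $FA^w$ is injective on $G$, and its image is disjoint from that of $A^w$.

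Each of $A$ and $F$ moves distinct states along distinct edges of the sum (11). By the triangle inequality, composing $\sqrt f$ with either injection changes it by at most $a=(w+1)\sqrt{\mathcal E}$ in Euclidean norm on the domain. The two images consequently have probabilities at least $\Pr(\Omega)-2a$ and $\Pr(G)-2a$. Since they are disjoint,

$$4(w+1)\sqrt{\mathcal E}\ge\Pr(G)+\Pr(\Omega)-1 .$$

At fixed $t$, the truncated and full processes agree near the damage with probability tending to one as $n\to\infty$. Equations (9) and (11) therefore give

$$\liminf_{n\to\infty}\,[H(t)-H(0)]\ge\frac{t-C}{16(w+1)^2}. \tag{12}$$

The third step is to show that this much entropy requires many unmatched corners. Let $\beta(p)$ be the entropy of a coin with bias $p$, and let $\mu_t(x)=\langle\eta(x,t)\rangle$. The entropy of the steps of $h$ is at most $\sum_x\beta\big((1+\mu_t(x))/2\big)$. At $t=0$ this sum equals $H(0)$.

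The profile $\mu_t$ solves the heat equation with reflecting ends. A unit jump in the initial profile contributes at most $Ct^{1/2}$ to $\sum_x|\mu_t-\mu_0|$, so (5) gives $\sum_x|\mu_t-\mu_0|\le Ct^{1/2}$. Bound $\beta$ by its tangent at the initial value, or by $\ln2$ at the two initially fixed steps. The entropy of $h$ is then at most $H(0)+Ct^{1/2}$, uniformly in $n$.

Given $h$, the set of columns counted by $N$ determines the steps of $h'$ up to a common sign. Let $q_x$ be the probability that $x$ belongs to this set. The conditional entropy of $h'$ is at most $\ln2+\sum_x\beta(q_x)$. For $|x|\le2t+1$ we use $\beta(q)\le\theta q+e^{-\theta}$, valid for every $\theta>0$. The remaining $q_x$ decay exponentially. Thus

$$H(t)-H(0)\le\theta\langle N(t)\rangle+4te^{-\theta}+Ct^{1/2}. \tag{13}$$

Since $N$ is dominated by a constant plus a Poisson variable, we may let $n\to\infty$. Comparing (12) with (13) for a large fixed $\theta$ proves (8), and hence (3).

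We turn to the chain with independent unbiased initial spins. Under the heat bath the mean spin obeys the heat equation and order is preserved, so $D=\Gamma=1$ as before.

For Metropolis dynamics we first note that

$$D(t)\ge1 . \tag{14}$$

Indeed, for fixed clocks $S_o(t)$ is an odd function of finitely many initial spins, and so has variance one. The Poincaré inequality on the cube [14] bounds this variance by the sum over $i$ of the probability that flipping initial spin $i$ changes $S_o(t)$. By translation invariance, the clock average of that sum is $D(t)$.

A bond carries a kink if its two spins differ. A ring at a site exchanges the contents of the two adjoining bonds, unless both are kinks, which then annihilate. In the pair of copies, a bond may be empty, carry a common kink, or be a *defect*, which carries a kink in only one copy. The *type* of a defect says which copy. A ring next to a defect acts as follows.

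(a) A defect and an empty bond are exchanged.

(b) A defect absorbs a common kink. It stays in place and changes type.

(c) Two defects of equal type annihilate. Two defects of opposite type are exchanged, and so both persist.

Until it heals, the damage is therefore an interval bounded by two defects $X<Y$. Its length is $Z=Y-X$, and we set $Z=0$ after healing. Let $Q(t)$ be the time spent up to $t$ with $Z=1$ and opposite types. Apart from steps blocked by (b), the drift of $Z$ is two in that state and is never negative. Hence, for $s<t$,

$$D(t)-D(s)\ge2\langle Q(t)-Q(s)\rangle-\langle\text{number of absorptions in }(s,t]\rangle . \tag{15}$$

We will show that the first term on the right produces a fixed fractional gain each time $t$ is multiplied by four.

We first bound the absorptions. Call a quantity negligible if it is $O(t^{-j})$ for every $j$. All displacements and counts below have moments growing at most as powers of $t$. Events of negligible probability thus contribute negligibly to their averages, and by (14) we may drop these contributions.

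Fix $0<\gamma\le1/10$ and put $\rho=t^{1/2+\gamma/4}$. Except with negligible probability, in either copy and for all $|x|\le t^3$,

$$\text{at most }t^\gamma\text{ kinks come within distance }\rho\text{ of }x\text{ during }[t,4t]. \tag{16}$$

To prove this, label all bonds and let every ring exchange the two adjoining labels. Each label performs a simple random walk, and each kink follows its label until it is annihilated. Up to time $4t$, except with negligible probability, the labels starting within $2\rho$ of $x$ stay within $3\rho$, and no other label comes within $\rho$.

While $j\ge2$ kinks remain on the former labels, two of them are within distance $6\rho/(j-1)$. Their labels are exchanged within time $(\rho/j)^2$ with probability at least $c$, and by then $j$ must have decreased. From any configuration, the mean time until $j\le t^\gamma$ or a label escapes is therefore at most

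$$C\sum_{j>t^\gamma}(\rho/j)^2\le Ct^{1-\gamma/2}.$$

By the Markov property, this time exceeds $t$ with probability at most $C\exp(-ct^{\gamma/2})$. Summing over $x$ proves (16).

To any marked bond, such as $X$, associate a driving walk $B_X$. It steps by $+1$ when the site at the right end of the bond rings, and by $-1$ when the site at the left end rings. If two marked bonds share a site, we credit its clock to one of them, giving defects priority, and supply the other with an auxiliary clock. Auxiliary clocks also continue the walks after healing. The driving walks are then independent simple random walks. In each time interval we measure them from their starting values.

The differences $X-B_X$ and $Y-B_Y$ change only through absorptions, or through outward pushes when $Z=1$. By considering the last visit to $Z=1$, we see that $Z$ cannot exceed its starting value by more than the oscillation of $B_Y-B_X$ plus the number of absorptions. This bounds the total push as well. Taking $\gamma=1/10$, the displacements of $X$ and $Y$ during $[t,4t]$ are thus at most

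$$C\big(\max|B_X|+\max|B_Y|+t^{1/10}\big), \tag{17}$$

and there are at most $2t^{1/10}$ absorptions. Here (16) applies until one of the defects has moved a distance $\rho$, and (17) shows that this has negligible probability.

We can now relate $D$ to $P$. Write $B=B_Y-B_X$. Pushes only increase $Z$, so on survival

$$Z(t)\ge\max_{t/2\le s\le t}[B(t)-B(s)]-2t^{1/10}.$$

The maximum is independent of the history up to $t/2$. For fixed $\epsilon$ and large $t$, it is below $2\epsilon\sqrt t$ with probability at most $C\epsilon$. Therefore

$$P(t)\le\frac{2D(t)}{\epsilon\sqrt t}+C\epsilon P(t/2).$$

Choosing $C\epsilon\le1/2$ and iterating gives $\sqrt t\,P(t)\le CD^*(t)$, where $D^*(t)=\max_{s\le t}D(s)$.

The mean number of absorptions in $(s,4s]$ is then at most $Cs^{-2/5}D^*(s)$. Summing over scales in (15) gives $D(t)\ge D(s)-Cs^{-2/5}D^*(t)$ for $1\le s\le t$. If the maximum defining $D^*(t)$ is attained at a large time $s$, this gives $D^*(t)\le2D(t)$. Otherwise $D^*(t)\le C\le CD(t)$ by (14). In both cases

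$$D^*\asymp D,\qquad \sqrt s\,P(s)\le CD(t)\quad(1\le s\le t). \tag{18}$$

The remaining difficulty is that survival might bias the types of the defects. To handle this, fix a large $t$ and introduce a second pair of copies, driven by the same clocks. It is obtained from the first pair by reversing all initial spins to the left of $-3K\sqrt t$, where $K\ge1$ is a constant and $o$ is the origin. Both pairs have the same law. The two undamaged copies differ by a single defect $W$, which moves by rules (a) and (b). It follows its driving walk up to the same absorption error.

Let $\Lambda$ be the largest displacement of $W$, $X$ or $Y$ up to time $t$, where $X,Y$ refer to the first pair. Split time into intervals $[s,2s]$ with $s=2^{-j}t\ge t^{1/4}$, and bound the earlier motion by the number of rings. Survival at time $s$ is independent of the later driving walks. Minkowski's inequality, with (14), (17) and (18), gives

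$$\big\langle\Lambda^2\,\mathbf 1_{Z(t)>0}\big\rangle^{1/2}\le Ct^{1/4}+C\sum_s[sP(s)]^{1/2}\le C\big[\sqrt t\,D(t)\big]^{1/2}. \tag{19}$$

The constants do not depend on $K$ once $t$ is large. Since $Z\le2\Lambda+1$, the Cauchy-Schwarz inequality yields $D^2\le CP\sqrt t\,D$. Together with (18), this proves $D\asymp t^{1/2}P$.

Let $E$ be the event that $Z(t)\ge\epsilon\sqrt t$ and $\Lambda\le K\sqrt t$. By (18) and (19),

$$D\le C\epsilon D+CD/K+3K\sqrt t\,\Pr(E).$$

Fixing $\epsilon<1$ small and $K$ large, we obtain

$$\Pr(E)\ge cD(t)/\sqrt t\ge cP(t). \tag{20}$$

On $E$, the defect $W$ has never been adjacent to $X$. The two pairs therefore have identical bond contents at time $t$, except that just one of them has a common kink at $W$. Put $\sigma=\epsilon\sqrt t/8$. We now prescribe three successive stages, each of conditional probability at least $c$. For the first and third stages, this follows from the convergence of the driving walks to independent Brownian motions. The absorption errors are much smaller than $\sigma$.

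In the first stage, lasting at most $t$, require $|B_X|,|B_Y|\le\sigma$ and that $B_W$ reach $6K\sqrt t$. Then $W$ becomes adjacent to $X$ while $Z\ge5\sigma$, and we end the stage at that moment.

In the second stage, lasting one unit of time, give the two pairs independent clocks at the site between $W$ and $X$. This changes the law of neither pair. Require that this site ring exactly once in the pair with a kink at $W$, and not at all in the other. Require also that its two neighbors and the two ends of $Y$ remain silent. By (b), the pairs now have identical bond contents, *except for the type of $X$*. From here on they again share all clocks.

For the third stage, also mark the nearest common kinks $U<X$ and $U'>Y$. Annihilation and absorption only move these marks outward. Hence $U-B_U$ cannot increase and $U'-B_{U'}$ cannot decrease. Over a time interval of length $t$, require $|B_Y|\le\sigma$ throughout and $|B_X|\le\sigma$ in the first half. In the second half, require that $B_X$ stay above $-\sigma$ and reach $4K\sqrt t$, while $B_U\le-2\sqrt t$ and $B_{U'}\ge2\sqrt t$. Then $Z$ first reaches one during the second half, with no common kink within distance $\sqrt t$ of the damage. We end the stage at that moment.

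The types of $X$ and $Y$ are now equal in one pair and opposite in the other. The former pair heals within one unit of time with probability at least $c$.

In the latter pair, $Z$ is a reflected symmetric walk, with rate two in each direction, until a kink becomes adjacent to the damage. For a small fixed $\kappa$, the bounds on the motion of $U,X,Y,U'$ show that this happens within time $\kappa t$ with probability at most $1/4$. The reflected walk exceeds $\sqrt{\kappa t}$ at time $\kappa t$ with probability at least $1/2$. Optional stopping of the martingale $Z-2Q$ then shows that $Q$ gains at least $c\sqrt t$ on average.

All this occurs before time $4t$. Since both pairs have the original law, adding their contributions and using (20) gives

$$\langle Q(4t)-Q(t)\rangle\ge cD(t),\qquad P(t)-P(4t)\ge cP(t).$$

The absorption term in (15) is only $O(t^{-2/5}D(t))$. For all large $t$ we conclude that

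$$D(4t)\ge(1+c)D(t),\qquad P(4t)\le(1-c)P(t). \tag{21}$$

Iteration gives $D\ge ct^\alpha$ and $P\le Ct^{-\alpha}$ for some $\alpha>0$. With $D\asymp t^{1/2}P$, these are the bounds on $D$ in (4).

Finally, the Metropolis drift of $S_i$ is

$$S_{i-1}+S_{i+1}-2S_i+2S_i\,\mathbf 1[\text{both adjoining bonds carry kinks}].$$

The Laplacian sums to zero in (2), and the last term cancels between the copies away from the damage. Thus the change in $\Gamma$ is bounded by the mean number of annihilations, in either copy, at sites in or next to the damage.

Take $\gamma<\min(\alpha,1/10)$ in (16). Summing (17) over scales confines the damage to within $C\rho$ of the origin up to time $4t$, except with negligible probability. The variation of $\Gamma$ on $[t,4t]$ is therefore at most $Ct^\gamma P(t)\le Ct^{\gamma-\alpha}$. This is summable over scales, which completes the proof of (4).

We have not proved a growth law for the two-dimensional quench from infinite temperature. Equation (3) does, however, lead to a prediction under two assumptions. The first is that walls on scales larger than $R\sim t^{1/2}$ are critical percolation hulls which rarely reconnect, as studies of coarsening suggest [15]. The second is that (3) describes the spreading along each such wall until the damage covers it.

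Percolation hulls have dimension $7/4$ [16]. The damaged spin thus touches a hull of diameter at least $L$ with probability of order $L^{-1/4}$. After smoothing on the scale $R$, a hull of diameter $L$ has length $R(L/R)^{7/4}$. The damage survives if $L\gtrsim R$. Its mean is dominated by hulls of length of order $t$, for which $L\sim t^{11/14}$. This predicts

$$P\sim t^{-1/8},\qquad D\sim t^{-11/56}\,t^{5/4}=t^{59/56}, \tag{22}$$

with a mean square spreading distance growing as $t^{11/7}$.

The value $59/56\approx1.05$ would account for the observation $\phi\approx1$ in [3]. Rubio Puzzo and Albano [7] simulated a Metropolis quench to $0.51T_c$, which they interpreted as a damage transition point. They measured exponents $1.026(3)$, $0.133(1)$ and $1.74(3)$ for damage, survival and mean square distance. Our predictions $1.054$, $0.125$ and $1.57$ are near these values, but outside their quoted errors.

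In conclusion, the dependence of damage growth on the algorithm is an asymptotic property of ordering Ising systems, and not a finite-time effect. A Metropolis flip at zero energy cost is invertible, so it cannot make two different copies identical. On a two-dimensional wall this drives the damage along a length $t$, over which the copies separate by $t^{1/4}$, giving the exact exponent $5/4$. In the quenched chain it makes the two ends of the damage reflect, giving a fixed fractional gain on every time scale. The damage difference detects neither effect. The exact exponent of the chain, a proof of (22), and the extension to positive temperature remain open.

---

[1] S. A. Kauffman, J. Theor. Biol. **22**, 437 (1969); B. Derrida and G. Weisbuch, Europhys. Lett. **4**, 657 (1987); H. E. Stanley, D. Stauffer, J. Kertész and H. J. Herrmann, Phys. Rev. Lett. **59**, 2326 (1987).

[2] A. J. Bray, Adv. Phys. **43**, 357 (1994).

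[3] I. Graham, E. Hernández-García and M. Grant, *Damage spreading during domain growth*, arXiv:cond-mat/9404016 (1994).

[4] A. J. Bray and J. G. Kissner, J. Phys. A **25**, 31 (1992); D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 (1988).

[5] A. M. Mariz, H. J. Herrmann and L. de Arcangelis, J. Stat. Phys. **59**, 1043 (1990); H. Hinrichsen and E. Domany, Phys. Rev. E **56**, 94 (1997).

[6] M. L. Rubio Puzzo and E. V. Albano, arXiv:cond-mat/0610348 and arXiv:0705.4474.

[7] M. L. Rubio Puzzo and E. V. Albano, arXiv:1005.1678.

[8] H. Rost, Z. Wahrsch. Verw. Gebiete **58**, 41 (1981); H. Spohn, J. Stat. Phys. **71**, 1081 (1993). For the relation to motion by curvature, see H. Lacoin, F. Simenhaus and F. L. Toninelli, arXiv:1112.3160.

[9] A. Coniglio, L. de Arcangelis, H. J. Herrmann and N. Jan, Europhys. Lett. **8**, 315 (1989).

[10] G. R. Shorack and J. A. Wellner, *Empirical Processes with Applications to Statistics* (Wiley, New York, 1986), Appendix B.

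[11] H. Kesten and V. Sidoravicius, Ann. Probab. **33**, 2402 (2005); R. S. dos Santos, arXiv:1308.2793; F. Huveneers and F. Simenhaus, arXiv:1404.4187.

[12] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985), Chap. VIII, Proposition 1.7, combined with self-duality.

[13] Two injections with disjoint images are the classical way to show that a graph is non-amenable. A related entropic drift of a front is known for operator spreading in random circuits with a conservation law: V. Khemani, A. Vishwanath and D. A. Huse, Phys. Rev. X **8**, 031057 (2018); T. Rakovszky, F. Pollmann and C. W. von Keyserlingk, *ibid.* **8**, 031058 (2018).

[14] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chap. 2.

[15] J. J. Arenzon, A. J. Bray, L. F. Cugliandolo and A. Sicilia, Phys. Rev. Lett. **98**, 145701 (2007); J. Olejarz, P. L. Krapivsky and S. Redner, Phys. Rev. Lett. **109**, 195702 (2012).

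[16] H. Saleur and B. Duplantier, Phys. Rev. Lett. **58**, 2325 (1987).
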